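\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathscr{I}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\begin{document}
\title[Linear bounds for smash nilpotence]{Linear bounds for smash nilpotence on products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sebastian proved that a numerically trivial 1-cycle on a product of curves, or on an abelian variety, has a vanishing
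external power. We bound the power needed by an explicit linear function of the genus and the number of components of the support.
Over the complex numbers, linear growth is optimal on every such variety with $H^{3,1}\neq0$, and on all the others the power is bounded.
\end{abstract}

\maketitle

\section{Introduction}
The ground field is algebraically closed, varieties are connected, and Chow groups have rational coefficients. For a cycle
$\alpha$ on a smooth projective variety $X$, write $\alpha^N$ for its external power on $X^N$. The cycle is
\emph{smash nilpotent} if some $\alpha^N$ is rationally equivalent to $0$. Following Kahn \cite{kahn}, we then denote by
$\exp(\alpha)$ the least $e\geq0$ with $\alpha^{e+1}=0$, and call it the \emph{exponent} of $\alpha$.

Algebraically trivial cycles are smash nilpotent, by a theorem of Voevodsky \cite{voe} and Voisin \cite{voisin}, and
Voevodsky's conjecture \cite[Conj.~4.2]{voe} predicts the same for numerically trivial cycles.
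Kimura \cite[Proposition 6.1]{kimura} proved smash nilpotence for morphisms between finite dimensional motives of opposite parity.
Kahn and Sebastian \cite{ks} deduced it for skew cycles on an abelian variety, with an exponent bounded in terms of the
Betti numbers of the variety.

Symmetric cycles, such as those of Fakhruddin \cite{fakhruddin}, are not covered by this parity argument. Sebastian
\cite{sebastian} proved the conjecture for all 1-cycles on products of curves and on abelian varieties. Ouriachi later derived
this from a theorem of the cube, presented and strengthened in \cite{kahn}: for 1-cycles, the conjecture on a product can be
tested on the products of two factors. Neither result comes with a stated exponent. For a cycle supported on a curve $D$ of genus
$g$, the proof in \cite{kahn} applies Kimura's result to $h^1(D)^{\otimes3}$, which has rank $8g^3$, so the bound that one
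reads off from it is cubic in $g$. The problem of bounding exponents is raised in \cite{kahn}.

We obtain a linear bound. Write $b_i$ for the Betti numbers of $X$, and put $q=b_1/2$.

\begin{theorem*}
Let $X$ be a product of smooth projective curves or an abelian variety. Let $\alpha$ be a numerically trivial 1-cycle on $X$,
supported on $r$ irreducible curves whose geometric genera add up to $g$. Then
\[\exp(\alpha)\leq qr+2b_2\,g\qquad\text{and}\qquad \exp(\alpha)\leq\frac{qr+b_3}{2}+b_2\,g.\]
\end{theorem*}

This holds in every characteristic (theorems \ref{mt} and \ref{ab}), and the proof does not use the theorems of Sebastian and
Ouriachi. The order of growth is the right one on each fixed $X$ on which the exponents are unbounded.

\begin{theorem*}
Let $X$ be a product of smooth projective curves or an abelian variety over $\CC$. Let $e_X(m)$ be the largest exponent of a
numerically trivial 1-cycle with $g+r\leq m$. If $H^{3,1}(X)=0$, then $e_X(m)\leq b_3$. Otherwise there are $c,c'>0$ with
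$cm\leq e_X(m)\leq c'm$ for all large $m$.
\end{theorem*}

This is theorem \ref{growth}. We also show that the coefficient $q/2$ in the second bound is attained, that the coefficient
$2b_2$ in the first is in general correct up to a factor 4, and that on products of curves linear growth in $g$ occurs with $r$ bounded.

The method gives one further statement, about arbitrary factors (theorem \ref{square}).

\begin{theorem*}
Let $Y_1,\ldots,Y_n$ be smooth projective varieties. If Voevodsky's conjecture holds for 1-cycles on $Y_i\times C$, for every $i$
and every smooth projective curve $C$, then it holds for 1-cycles on $Y_1\times\cdots\times Y_n$.
\end{theorem*}

The idea of the upper bound is as follows. A map $f:D\to X$ from a curve induces a homomorphism of algebras $h(X)\to h(D)$,
which need not respect the gradings. We single out two of its components,
\[h^1(X)\to h^0(D)\qquad\text{and}\qquad h^2(X)\to h^1(D).\]
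Both reverse parity, and the rank of $h^1(D)$ enters only once. Modulo the tensor ideal that they generate, $f^*$ kills $h^j(X)$
for all $j\geq3$. In degrees $j\leq2$, numerical and rational equivalence of 1-cycles agree. The plan of applying a parity
argument on the support of the cycle is taken from Sebastian and Ouriachi. The lower bounds use Mumford's method of
holomorphic forms \cite{mumford}.

We prove no new case of Voevodsky's conjecture in dimension greater than one. Also, the cycles in our lower bounds are
algebraically trivial, so they say nothing about exponents modulo algebraic equivalence.

\section{1-cycles on products of curves}
We use contravariant Chow motives, as in \cite{scholl}. Thus $h(X)$ is a commutative algebra,
$CH_d(X)=\Hom(h(X),\LL^d)$, and the external product of cycles is the tensor product of morphisms. The exponent of a morphism is
defined by its tensor powers. Expanding a power of a sum shows that $\exp(\alpha+\beta)\leq\exp(\alpha)+\exp(\beta)$.

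A motive $M$ is \emph{even}, respectively \emph{odd}, of rank at most $a$ if $\bigwedge^{a+1}M=0$, respectively $\Sym^{a+1}M=0$.
It is \emph{finite dimensional} if it is the sum of an even and an odd motive. We use the following facts.
\begin{itemize}
\item Parity behaves as usual under sums, summands, duals and tensor products. The rank of an even or odd motive is the
dimension of its cohomology, and a finite dimensional motive with only even, or only odd, cohomology has that parity
\cite[\S\S5, 7]{kimura}.
\item A smooth projective curve $C$ with a base point has $h(C)=\one\oplus h^1(C)\oplus\LL$. The motive
$h^1(C)\cong h^1(J(C))\cong h^1(C)^\vee\otimes\LL$ is odd \cite{scholl}, \cite[Theorem 4.2]{kimura}.
\item An abelian variety $A$ has $h(A)=\bigoplus_jh^j(A)$, where $[n]^*$ acts on $h^j(A)$ by $n^j$. Multiplication induces
isomorphisms $\Sym^jh^1(A)\cong h^j(A)$, and $h^1(A)$ is a summand of $h^1(C)$ for some curve $C$ \cite{dm}, \cite{kunnemann}.
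\end{itemize}

The first part of the next lemma is Kimura's result, with its exponent made explicit.

\begin{lemma}\label{gens}
\begin{enumerate}
\item[(a)] If $M$ and $M'$ have opposite parity and ranks $a$ and $a'$, then every $u:M\to M'$ has $\exp(u)\leq aa'$.
\item[(b)] If $A$ is an abelian variety, then every $t:h^1(A)\to\one$ has $\exp(t)\leq\dim A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By duality, $u$ corresponds to $w:\one\to W=M^\vee\otimes M'$, and $W$ is odd of rank $aa'$. The morphism $w^{\otimes N}$ is
invariant under permutations. It therefore factors through $\Sym^NW$, which is $0$ for $N>aa'$.

(b) In the same way, $t^{\otimes N}$ factors through $\Sym^Nh^1(A)=h^N(A)$. The group $\Hom(h^N(A),\one)$ consists of the 0-cycles
on which $[n]_*$ acts by $n^N$. It vanishes for $N>\dim A$, by \cite{beauvillechow}.
\end{proof}

The \emph{tensor ideal} $\I$ generated by morphisms $u_i$ consists of all finite sums of morphisms
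$a\circ(u_i\otimes\id_M)\circ b$. It is stable under composition and tensor product with arbitrary morphisms. Let $\I^N$ be the
tensor ideal generated by the tensor products of $N$ members of $\I$. The tensor product of a member of $\I^N$ and a member of
$\I^{N'}$ lies in $\I^{N+N'}$.

\begin{lemma}\label{ideal}
If $\I$ is generated by smash nilpotent morphisms $u_1,\ldots,u_l$, then $\I^N=0$ for $N>\sum_i\exp(u_i)$.
\end{lemma}
\begin{proof}
A tensor product of $N$ members of $\I$ is a sum of morphisms, each factoring through some
$u_{i_1}\otimes\cdots\otimes u_{i_N}\otimes\id$. In such a term, some $u_i$ occurs more than $\exp(u_i)$ times.
\end{proof}

Let $D$ be a smooth projective curve with a base point $o$. Consider the unit $\varepsilon:\one\to h(D)$, the morphisms
$o^*:h(D)\to\one$ and $o_*:\LL\to h(D)$, and the fundamental class $[D]:h(D)\to\LL$. The projector $\pi$ onto $h^1(D)$ is defined by
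\begin{equation}\label{dec}
\id_{h(D)}=\varepsilon\circ o^*+\pi+o_*\circ[D].
\end{equation}
For $y:M\to h(D)$ and $y':M'\to h(D)$, let $y\cdot y':M\otimes M'\to h(D)$ be their product in the algebra $h(D)$.
For $d:M\to\LL$, the projection formula gives
\begin{equation}\label{proj}
(o_*\circ d)\cdot y'=o_*\circ(d\otimes o^*y'),\qquad y'\cdot(o_*\circ d)=o_*\circ(o^*y'\otimes d).
\end{equation}

We shall work with decompositions $h(X)=\bigoplus_{j\geq0}h^j$ having the following properties.
\begin{enumerate}
\item[(P1)] We have $h^1\cong h^1(A)$ for an abelian variety $A$ of dimension $q$, the motive $h^2$ is even of rank $b_2$, and
$h^3$ is odd of rank $b_3$.
\item[(P2)] For $j\leq2$, every numerically trivial morphism $h^j\to\LL$ is zero.
\item[(P3)] The inclusion of $h^3$ in $h(X)$ factors through the multiplication $h^2\otimes h^1\to h(X)$. For $j\geq4$, the
inclusion of $h^j$ factors through the multiplication $h^2\otimes h^2\otimes h(X)\to h(X)$.
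\item[(P4)] For every closed point $x$, the morphism $x^*|_{h^2}$ factors through $(x^*|_{h^1})^{\otimes2}$.
\end{enumerate}

\begin{lemma}\label{curves}
If $X=C_1\times\cdots\times C_n$ is a product of smooth projective curves, then
\[h^j=\bigoplus_{j_1+\cdots+j_n=j}h^{j_1}(C_1)\otimes\cdots\otimes h^{j_n}(C_n)\]
defines a decomposition satisfying (P1)--(P4).
\end{lemma}
\begin{proof}
Property (P1) holds with $A=\prod_iJ(C_i)$.

For (P2), we have $\Hom(\one,\LL)=\Hom(h^1(C),\LL)=0$ and $\Hom(\LL,\LL)=\QQ$. The group $\Hom(h^1(C)\otimes h^1(C'),\LL)$ is a
complement to $\Pic(C)_\QQ\oplus\Pic(C')_\QQ$ in $\Pic(C\times C')_\QQ$. The numerically trivial divisor classes form the subspace
$\Pic^0(C)_\QQ\oplus\Pic^0(C')_\QQ$, which meets this complement in $0$.

For (P3), note that if two of the displayed summands have their nonzero $j_i$ at disjoint sets of indices, then multiplication
identifies their tensor product with another such summand. A summand of degree 3 splits in this way into pieces of degrees 2 and 1.
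A summand of degree $j\geq4$ splits into pieces of degrees $2$, $2$ and $j-4$, because every $j_i$ is at most 2.

Finally, $x^*$ is multiplicative, and it vanishes on $h^2(C_i)$ since $\Hom(\LL,\one)=0$. This gives (P4).
\end{proof}

Given such a decomposition and a morphism $f:D\to X$, put
\[t_f=o^*\circ f^*|_{h^1}:h^1\to\one,\qquad u_f=\pi\circ f^*|_{h^2}:h^2\to h^1(D).\]

\begin{proposition}\label{key}
Assume (P3) and (P4), and let $\I$ be a tensor ideal containing $t_f$ and $u_f$. Then $f^*|_{h^3}$ lies in $\I$, and
$f^*|_{h^j}$ lies in $\I^2$ for all $j\geq4$.
\end{proposition}
\begin{proof}
Put $y_j=f^*|_{h^j}$, $s=o^*\circ y_2$ and $d=[D]\circ y_2$. Property (P4) at the point $f(o)$ shows that $s\in\I^2$.
By \eqref{dec},
\[y_2=w+o_*\circ d,\qquad\text{where }w=\varepsilon\circ s+u_f\in\I.\]
We have $o^*y_1=t_f$ and $o^*y_2=o^*w=s$. Hence \eqref{proj} gives
\begin{align*}
y_2\cdot y_1&=w\cdot y_1+o_*\circ(d\otimes t_f)\in\I,\\
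y_2\cdot y_2&=w\cdot w+o_*\circ(s\otimes d)+o_*\circ(d\otimes s)\in\I^2.
\end{align*}
Since $f^*$ is a homomorphism of algebras, (P3) shows that $y_3$ factors through $y_2\cdot y_1$, and that $y_j$ factors through
$y_2\cdot y_2\cdot f^*$ for $j\geq4$.
\end{proof}

\begin{theorem}\label{mt}
Let $X$ be a product of smooth projective curves or, more generally, a smooth projective variety with a decomposition satisfying
(P1)--(P4). Let $Z\subset X$ be a union of $r$ irreducible curves whose geometric genera add up to $g$, and put $\rho=qr+2b_2g$.
Then the external product of any $\rho+1$ numerically trivial 1-cycles supported on $Z$ is zero. Every such cycle $\alpha$ also
satisfies $\exp(\alpha)\leq(\rho+b_3)/2$.
\end{theorem}
\begin{proof}
Let $f_\nu:D_\nu\to X$, for $1\leq\nu\leq r$, be the normalizations of the components of $Z$, and choose a base point on each.
Let $\I$ be generated by all the $t_{f_\nu}$ and $u_{f_\nu}$. By (P1) and lemma \ref{gens},
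\[\exp(t_{f_\nu})\leq q,\qquad\exp(u_{f_\nu})\leq2b_2\,g(D_\nu).\]
Lemma \ref{ideal} then gives $\I^{\rho+1}=0$.

As a morphism $h(X)\to\LL$, a 1-cycle supported on $Z$ has the form
\[\alpha=\sum_\nu a_\nu\,[D_\nu]\circ f_\nu^*,\qquad a_\nu\in\QQ.\]
Suppose that $\alpha$ is numerically trivial. Then so is its restriction to each $h^j$, and by (P2) this restriction is zero for
$j\leq2$. Write $\alpha=\alpha'+\alpha''$, where $\alpha'$ is the component on $h^3$ and $\alpha''$ is the sum of the components on
the $h^j$ with $j\geq4$. Proposition \ref{key} gives
\begin{equation}\label{split}
\alpha'\in\I,\qquad\alpha''\in\I^2.
\end{equation}
In particular $\alpha\in\I$, which proves the first assertion.

For the second, consider a term in the expansion of $(\alpha'+\alpha'')^{\otimes N}$ with $i$ factors $\alpha'$. It vanishes if
$i>b_3$, by lemma \ref{gens}(a). It lies in $\I^{2N-i}$, so it also vanishes if $2N-i>\rho$. When $2N>\rho+b_3$, one of these two
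inequalities holds.
\end{proof}

With three factors, the coefficient of $g$ can be made independent of the genera of the factors.

\begin{proposition}\label{three}
Let $X=C_1\times C_2\times C_3$, and let $\kappa\in\{0,1,3\}$ be the number of unordered pairs of non-rational factors. In the
notation of theorem \ref{mt}, we have $\exp(\alpha)\leq\kappa g+qr+b_3$.
\end{proposition}
\begin{proof}
A summand of $h(X)$ with two factors $\LL$ has no nonzero morphism to $\LL$, since there are no cycles of negative dimension.
Thus only the $\kappa$ nonzero summands $h^2(C_i)\otimes h^1(C_j)\otimes h^1(C_l)$ contribute to $\alpha''$.

For $f=f_\nu$, write $f^*|_{h^2(C_i)}=v_{i\nu}+o_*\circ d$, with $v_{i\nu}:\LL\to h^1(D_\nu)$. By \eqref{proj}, the restriction of
$f^*$ to the summand above lies in the ideal generated by $v_{i\nu}$ and $t_f$. Up to a twist, the dual of $v_{i\nu}$ is a morphism
$h^1(D_\nu)\to\one$, so $\exp(v_{i\nu})\leq g(D_\nu)$ by lemma \ref{gens}(b). Lemma \ref{ideal} now gives
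$\exp(\alpha'')\leq\kappa g+qr$, and we know that $\exp(\alpha')\leq b_3$.
\end{proof}

We end this section with products of arbitrary varieties.

\begin{theorem}\label{square}
Let $Y_1,\ldots,Y_n$ be smooth projective varieties. Suppose that numerically trivial 1-cycles on $Y_i\times C$ are smash nilpotent,
for every $i$ and every smooth projective curve $C$. Then the same holds on $X=Y_1\times\cdots\times Y_n$.
\end{theorem}
\begin{proof}
Murre's Picard projector \cite[\S4]{scholl} gives $h(Y_i)=\one\oplus h^1(Y_i)\oplus R_i$, where $h^1(Y_i)$ is the $h^1$ of an abelian
variety and $R_i$ has cohomology only in degrees $\geq2$. Call the motives $R_i$, and the motives $h^1(Y_i)\otimes h^1(Y_j)$ for
$i\neq j$, \emph{blocks}. By lemma \ref{ideal}, the smash nilpotent morphisms form a tensor ideal. Write $\equiv$ for congruence
modulo this ideal.

Let $f:D\to X$ be a morphism from a pointed smooth projective curve. The restriction of $o^*f^*$ to $h^1(Y_i)\oplus R_i$ is a
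0-cycle of degree $0$, so it is $\equiv0$ by the theorem of Voevodsky and Voisin. We claim that $\pi\circ f^*|_B\equiv0$ for every
block $B$. For $B=h^1(Y_i)\otimes h^1(Y_j)$, this is lemma \ref{gens}(a). For $B=R_i$, the morphism is a 1-cycle on $Y_i\times D$
which is homologically trivial for reasons of degree, so the hypothesis applies.

By \eqref{dec}, we therefore have $f^*|_B\equiv o_*\circ d$ for some $d:B\to\LL$. By \eqref{proj}, it follows that $f^*\equiv0$ on
every K\"unneth summand of $h(X)$ which contains a block and at least one further factor $h^1(Y_l)$ or $R_l$. Hence every 1-cycle
on $X$ is $\equiv0$ on these summands.

The remaining summands are $\one$, the $h^1(Y_i)$, and the blocks. A numerically trivial 1-cycle vanishes on $\one$, on $h^1(Y_i)$
and on $h^1(Y_i)\otimes h^1(Y_j)$, by (P2) for products of curves. On $R_i$ it is $\equiv0$, by the hypothesis for $Y_i\times\PP^1$.
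\end{proof}

\section{Cycles on Abelian varieties}
Let $A$ be an abelian variety of dimension $q$. The Beauville component $\alpha_s\in CH^{q-1}_s(A)$ of a 1-cycle $\alpha$ is its
restriction to $h^{s+2}(A)$. We apply theorem \ref{mt} to $A$ directly, since lifting a cycle to a product of curves would change
the genus of its support.

\begin{theorem}\label{ab}
The conclusions of theorem \ref{mt} hold for $X=A$, with $b_j=\binom{2q}{j}$. If moreover $\alpha$ is symmetric, then
\[\exp(\alpha)\leq\frac{qr}{2}+\binom{2q}{2}g.\]
\end{theorem}
\begin{proof}
We check (P1)--(P4) for $h^j=h^j(A)$. Property (P1) is clear. For a suitable curve $C$, the motives $h^1$ and $h^2$ are summands of
$h^1(C)$ and $h^1(C)^{\otimes2}$, so (P2) follows from lemma \ref{curves}. The inclusion of $h^j\cong\Sym^jh^1$ factors through the
multiplication $(h^1)^{\otimes j}\to h(A)$, and the multiplication $h^1\otimes h^1\to h(A)$ factors through $h^2$. This gives (P3)
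and (P4).

If $\alpha$ is symmetric, then $\alpha'=0$ in \eqref{split}, because $[-1]^*$ acts on $h^3$ by $-1$. Thus $\alpha\in\I^2$, and
$\exp(\alpha)\leq\rho/2$.
\end{proof}

Let $C$ be a smooth projective curve of genus $g\geq1$, embedded in its Jacobian $J$ so that the base point maps to $0$. Call a
class \emph{tautological} if it lies in the smallest subspace of $CH^*(J)$ which contains $[J]$ and $[C]$ and is stable under
intersection, Pontryagin product, and all $[n]^*$ and $[n]_*$. Smash nilpotence of numerically trivial tautological classes is due
to Sebastian \cite{sebastian}. Here is a form of it with one exponent for all dimensions.

\begin{corollary}
The external product of more than $2g\binom{2g}{2}$ numerically trivial tautological classes on $J$ is zero.
\end{corollary}
\begin{proof}
Let $f:C\to J$ be the embedding. Then $t_f=0$, and the ideal $\I$ generated by $u_f$ satisfies $\I^N=0$ for $N>2g\binom{2g}{2}$.
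Let $\theta$ be the symmetric theta class. The cycle $\theta^{g-1}/(g-1)!$ is numerically equivalent to $[C]$, and it vanishes on
$h^j$ for $j\neq2$. By (P2) and proposition \ref{key}, it is congruent to $[C]$ modulo $\I$.

The span of the powers of $\theta$ is stable under the operations above \cite{beauvillefourier}. These operations respect
congruence modulo $\I$, as they are built from external products and correspondences. So every tautological class is congruent to
a polynomial in $\theta$. Members of $\I$ are smash nilpotent, hence numerically trivial, while $1,\theta,\ldots,\theta^g$ are
numerically independent. Thus a numerically trivial tautological class lies in $\I$.
\end{proof}

\section{Bounding the exponent from below}
In this section the ground field is $\CC$. Let $T$ and $X$ be smooth projective varieties. A class $W\in CH_{\dim T+1}(T\times X)$
defines a family of 1-cycles $W_t$ on $X$, and maps $W^*:H^{i+2}(X,\CC)\to H^i(T,\CC)$. The following lemma is Mumford's argument
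\cite{mumford}, in the form given to it by Bloch and Srinivas \cite{bs}.

\begin{lemma}\label{mum}
Let $\omega_1,\ldots,\omega_N$ be holomorphic forms on $T$ whose classes lie in the image of $W^*$, and suppose that
$\omega_1\wedge\cdots\wedge\omega_N\neq0$. Then every nonempty Zariski open subset of $T$ contains a point $t$ with $(W_t)^N\neq0$.
\end{lemma}
\begin{proof}
Write $\omega_i=W^*\eta_i$. Let $W'$ be the intersection product of the $N$ pullbacks of $W$ to $T\times X^N$. Then $W'_t=(W_t)^N$ and
\[W'^*(\eta_1\times\cdots\times\eta_N)=\pm\,\omega_1\wedge\cdots\wedge\omega_N.\]
Suppose that $W'_t=0$ for all $t$ in a nonempty open set. By the principle of Bloch and Srinivas
(see \cite[Theorem 10.19]{voisinbook}), $W'$ then vanishes on $U\times X^N$ for some nonempty open $U\subset T$. So the class of
$\omega_1\wedge\cdots\wedge\omega_N$ vanishes on $U$. But the kernel of $H^*(T)\to H^*(U)$ is spanned by Gysin images from
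resolutions of the components of $T\setminus U$, and hence contains no nonzero class of type $(p,0)$. This is a contradiction.
\end{proof}

For a nonzero holomorphic 2-form $\omega$ on a smooth projective variety $Y$, let $\Omega=\sum_ap_a^*\omega$ on $Y^N$. Then
\begin{equation}\label{omega}
\Omega^{\wedge N}\neq0,
\end{equation}
since the K\"unneth component of $\Omega^{\wedge N}$ in $H^2(Y)^{\otimes N}$ is $N!\,\omega^{\otimes N}$.

\begin{theorem}\label{growth}
Let $X$ be a product of smooth projective curves or an abelian variety. If $H^{3,1}(X)=0$, then $e_X(m)\leq b_3$ for all $m$.
Otherwise there are $c,c'>0$ with $cm\leq e_X(m)\leq c'm$ for all large $m$.
\end{theorem}
\begin{proof}
We have $H^{3,1}(X)=0$ exactly when $\dim X\leq2$, or $X$ is a product of curves of which at most one is non-rational. In these
cases, each $h^j$ with $j\geq4$ is the tensor product of $\LL^2$ with an effective motive, so $\Hom(h^j,\LL)=0$. Thus
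$\alpha=\alpha'$ in \eqref{split}, and $\exp(\alpha)\leq b_3$.

Now suppose that $H^{3,1}(X)\neq0$. The upper bound follows from theorems \ref{mt} and \ref{ab}. For the lower bound, we first find
a family $V=(V_y)_{y\in Y}$ of copies of a fixed smooth curve $C$ in $X$, such that the image of $V^*$ contains a nonzero
holomorphic 2-form $\omega$.

If $X=C_1\times\cdots\times C_n$, then $n\geq3$, and we may assume that $C_1$ and $C_2$ are non-rational. Take $Y=C_1\times C_2$ and
$V_y=\{y\}\times C_3\times\{\mathrm{pt}\}$. For any $\omega\in H^{2,0}(Y)$, the map $V^*$ sends the product of $\omega$ and the point
class of $C_3$ to $\omega$.

If $X$ is an abelian variety, then $q\geq3$. Take $Y=X$ and $V_y=C+y$, where $C$ is a smooth complete intersection of divisors of a
very ample class $\theta$. Then $V^*$ is contraction with $[C]\in\bigwedge^2H_1(X)$, and so it is a nonzero multiple of the dual
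Lefschetz operator $\Lambda$ of $\theta$. A holomorphic 2-form $\omega$ is primitive, so $\Lambda(\theta\wedge\omega)=(q-2)\omega$.
Hence $\omega$ lies in the image of $V^*$.

In both cases, fix $o\in Y$ and consider the family of numerically trivial cycles
\begin{equation}\label{fam}
W_{(y_1,\ldots,y_N)}=\sum_{a=1}^N(V_{y_a}-V_o)
\end{equation}
over $Y^N$. The image of $W^*$ contains $\Omega$. By \eqref{omega} and lemma \ref{mum}, some member has exponent at least $N$.
Its support satisfies $g+r\leq(N+1)(g(C)+1)$.
\end{proof}

\begin{remark}
In particular, the 0-cycle $\sum_{a=1}^N(y_a-o)$ on $C_1\times C_2$ has exponent at least $N$ for suitable $y_a$. Over $\CC$,
Mumford's method thus gives a negative answer to \cite[Question 1]{kahn}, which asks whether the exponents of 0-cycles of degree $0$
on a fixed variety are bounded.
\end{remark}

The cycles \eqref{fam} have many components. Next we show that the genus alone can force the exponent to grow.

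\begin{proposition}\label{genus}
Let $X$ be a product of smooth projective curves with $H^{3,1}(X)\neq0$. There are $c>0$ and a sequence of numerically trivial
1-cycles on $X$ with $r$ bounded, $g\to\infty$ and $\exp(\alpha)\geq cg$. If $X=C_1\times C_2\times\PP^1$, one can have
$\exp(\alpha)/g\to1$. So the coefficient $\kappa=1$ in proposition \ref{three} is optimal.
\end{proposition}
\begin{proof}
We may assume that $X=Y\times C_3$, where $Y=C_1\times C_2$ has non-rational factors, since the inclusion of a fibre of a product
preserves exponents. Fix $o=(o_1,o_2)\in Y$, and let $L$ be a very ample multiple of $o_1\times C_2+C_1\times o_2$. Then $L^2$ is a
multiple of $o$ in $CH_0(Y)$. Fix also a smooth curve $B_0\in|L|$ and a finite map $\psi:C_3\to\PP^1$, of degree $e$.

Let $l$ be large, and put $N=\dim|lL|$. The tuples $(B,y_1,\ldots,y_N)$ with $B\in|lL|$ smooth and $y_a\in B$ form a variety of
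dimension $2N$. Since $N$ general points of $B$ lie on no other member of $|lL|$, this variety dominates $Y^N$. By lemma \ref{mum},
we can therefore choose the tuple so that
\[\alpha=\sum_{a=1}^N(y_a-o)\times C_3\]
has exponent at least $N$. We shall represent $\alpha$ by a cycle with few components.

By Riemann--Roch and adjunction, both $N$ and $g(B)$ equal $l^2\deg(L^2)/2+O(l)$. The divisor $M=\sum_ay_a+2lL|_B$ on $B$ has degree
$O(N)$, and at least $2g(B)$. So there is a map $\phi:B\to\PP^1$ whose fibres are linearly equivalent to $M$. After composing
$\phi$ with an automorphism of $\PP^1$, we may assume that $\phi$ and $\psi$ have disjoint branch loci. Then $D=B\times_{\PP^1}C_3$
is a smooth divisor in $B\times C_3$, of class $M\times C_3+B\times\psi^*(0)$. It is ample, hence connected. The Hurwitz formula for
$D\to B$ gives $g(D)=O(N)$. In $CH_1(X)$ we have
\[\alpha=[D]-(\deg M)\,[o\times C_3]-l\,[B_0\times\psi^*(0)].\]
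The right-hand side has at most $e+2$ components, and total genus $g(D)+O(1)$. This proves the first assertion.

If $C_3=\PP^1$, take $\psi=\id$. Then $D\cong B$, so $g/N\to1$. Together with proposition \ref{three}, this gives
$\exp(\alpha)/g\to1$.
\end{proof}

Finally we test the coefficients in theorem \ref{mt}.

\begin{proposition}
\begin{enumerate}
\item[(a)] Let $X=E^q\times\PP^1$, where $E$ is an elliptic curve and $q\geq2$ is even. For every $r\geq2$, there is a numerically
trivial 1-cycle supported on $r$ rational curves with $\exp(\alpha)\geq q(r-1)/2$. So the bound $(\rho+b_3)/2$ is attained up to an
additive constant depending only on $X$.
\item[(b)] Let $X=C\times(\PP^1)^j$, where $C$ has genus $q\geq1$ and $j\geq1$. There is a numerically trivial 1-cycle with $r=2$,
$g=2q$ and $\exp(\alpha)\geq qj$. Here $\rho=q(4j+6)$, so the bound $\rho$ cannot be divided by an absolute constant larger than 4.
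\end{enumerate}
\end{proposition}
\begin{proof}
(a) Use the family \eqref{fam} with $Y=E^q$, $V_y=\{y\}\times\PP^1$ and $N=r-1$, and take $\omega$ nondegenerate. Then
$\Omega^{\wedge q(r-1)/2}\neq0$, and lemma \ref{mum} applies.

(b) Let $\ell_i$ be a line in $(\PP^1)^j$ along the $i$-th factor. The Poincar\'e bundle defines a family
$W_\sigma=\sum_i\sigma_i\times\ell_i$, for $\sigma\in T=J(C)^j$. The image of $W^*$ contains all holomorphic 1-forms on $T$. By
lemma \ref{mum}, some $W_\sigma$ has exponent at least $\dim T=qj$.

Choose a divisor $M$ of degree $2q+1$ on $C$, and maps $\phi_0,\phi_1,\ldots,\phi_j:C\to\PP^1$ whose fibres have classes
$M,M+\sigma_1,\ldots,M+\sigma_j$. By the projective bundle formula, the graph of $(\phi_1,\ldots,\phi_j)$ has class
$[C\times\mathrm{pt}]+\sum_i(M+\sigma_i)\times\ell_i$. Subtracting the graph of $(\phi_0,\ldots,\phi_0)$ gives $W_\sigma$, which is
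therefore supported on two copies of $C$.
\end{proof}

\begin{question*}
Let $X$ be a product of curves or an abelian variety. Is there a constant $c(X)$ such that $\exp(\alpha)\leq g+c(X)\,r$ for every
numerically trivial 1-cycle? By propositions \ref{three} and \ref{genus}, this holds on $C_1\times C_2\times\PP^1$, and the
coefficient of $g$ cannot be smaller in general.
\end{question*}

\end{document}
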